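# Where Reflow Ends: Convergence and Non-Convergence of Iterated Rectified Flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reflow retrains a rectified flow on the noise–sample pairs produced by its predecessor, and so generates a sequence of couplings between two fixed distributions. The transport cost decreases along this sequence and the training loss tends to zero, but these facts do not decide whether the couplings have a limit. We study this question at the population level, for arbitrary initial couplings and without regularity assumptions on the velocity fields. We prove that the interpolating probability paths always converge. The couplings themselves converge for every finite dataset, and their total Wasserstein length is at most twice the initial cost divided by the separation of the data. They also converge for purely atomic targets, for targets with compact totally disconnected support, and for targets on bi-Lipschitz arcs.

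These results hold in the weak formulation of reflow, where any marginal-preserving solution of the ODE may be used. In that formulation convergence fails in general: we construct a reflow sequence in $\mathbb R^5$ with a continuum of limit points. The construction uses non-uniqueness of the ODE.

**Keywords:** rectified flow; reflow; couplings; concordance order; superposition principle.

## 1 Introduction

Flow-based generative models turn noise into data by integrating a learned ordinary differential equation (ODE). Rectified flow [9], flow matching [8] and stochastic interpolants [1] learn the velocity field by regression along paths joining noise samples to data samples. Sampling is cheapest when the trajectories of the ODE are straight. To straighten them, Liu, Gong and Liu [9] proposed to repeat the training on the pairs produced by the previous model.

**Reflow.** Fix probability measures $\mu_0,\mu_1$ on $\mathbb R^d$ with finite second moments. Given a coupling $\gamma$ of them, let $(X_0,X_1)\sim\gamma$ and put
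$$
X_t=(1-t)X_0+tX_1,\qquad D=X_1-X_0,\qquad v_t(x)=\mathbb E[D\mid X_t=x]. \tag{1.1}
$$
One round of reflow solves $\dot Z_t=v_t(Z_t)$ with $Z_0\sim\mu_0$, and replaces $\gamma$ by the law of $(Z_0,Z_1)$. Repetition gives couplings $\gamma_0,\gamma_1,\gamma_2,\dots$ with the same marginals.

The costs $c_k=\int|y-x|^2d\gamma_k$ are non-increasing, and $c_k-c_{k+1}$ bounds both the regression loss and the deviation of the trajectories from straight lines [9]. The step from $\gamma_k$ to $\gamma_{k+1}$ has size at most $2\sqrt{c_k-c_{k+1}}$ (Lemma 3.1 below). The steps are therefore square-summable, which still allows the sequence to move forever. To our knowledge, ordinary reflow has so far been shown to converge only in settings where it becomes stationary after one step. We ask two questions.

(i) Does the reflow sequence converge, in particular when the target is a finite dataset?

(ii) If it need not converge, which of its features still have a limit?

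Our answers are as follows.

1. For all marginals, the joint law of $(\langle u,X_0\rangle,\langle u,X_1\rangle)$ evolves monotonically in every direction $u$. As a result, the probability paths $t\mapsto\operatorname{Law}(X_t)$ always converge (Theorem 3.1).

2. If the target points are at least $\delta$ apart, then $\sum_kW_1(\gamma_k,\gamma_{k+1})\le 2c_0/\delta$. The constant depends on neither the dimension nor the number of points (Theorem 3.2). The couplings also converge for several classes of non-atomic targets (Corollary 3.1).

3. In the weak formulation of Chambolle and Hertrich [4], reflow can fail to converge in every dimension $d\ge5$ (Theorem 4.1).

**Notation.** We write $\Gamma$ for the set of couplings of $\mu_0$ and $\mu_1$, and $M=\operatorname{supp}\mu_1$. For $\gamma\in\Gamma$, let $c(\gamma)=\int|y-x|^2d\gamma$ and $\mu_t^\gamma=\operatorname{Law}(X_t)$. We put $c_\infty=\lim_k c_k$. On $\Gamma$, the distance $W_1$ uses the ground metric $|x-x'|+|y-y'|$, and $W_2$ uses the Euclidean one. The set $\Gamma$ is weakly compact. Since its elements share their second moment, weak convergence in $\Gamma$ is equivalent to convergence in $W_2$. Thus a sequence in $\Gamma$ converges exactly when it has a single limit point. Finally, $C_b^1$ denotes the bounded $C^1$ functions with bounded gradient.

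## 2 Background and Preliminaries

### 2.1 Flows and reflow sequences

The field (1.1) can be irregular, and its ODE can have several solutions. We use the definition of [4], which covers all cases.

**Definition 1 (Flow and reflow sequence).** A *flow* of $\gamma\in\Gamma$ is a random absolutely continuous path $(Z_t)_{t\in[0,1]}$ such that

- $\operatorname{Law}(Z_t)=\mu_t^\gamma$ for every $t$;
- almost surely, $\dot Z_t=v_t(Z_t)$ for almost every $t$.

Let $\mathcal R(\gamma)$ be the set of laws of $(Z_0,Z_1)$ over all flows of $\gamma$. A *reflow sequence* is a sequence in $\Gamma$ with $\gamma_{k+1}\in\mathcal R(\gamma_k)$ for all $k\ge0$.

Every coupling has a flow, by the superposition principle [2, Theorem 8.2.1]. When the ODE has a unique solution from almost every initial point, $\mathcal R(\gamma)$ consists of the usual rectified coupling [4, Section 2.1]. Our convergence theorems therefore apply in particular to reflow as defined in [9].

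**Related work.** Reflow is stationary after one step for rectifiable couplings on the line [5]. From the independent coupling with a Gaussian source, the same holds for Gaussian targets, for well-conditioned log-concave targets, and for isotropic Gaussian mixtures with nearby means [3, 11, 14]. Pham, Roy, Rinaldo and Sarkar [11] proved that the thresholds in the last two cases are sharp, so the iteration does not always stop there. For finite datasets, Pierret et al. [12] analyse the cells produced by the first step.

Other results concern modified iterations. Liu [10] restricts the velocity to gradient fields, and Wang et al. [14] prove that this variant converges to optimal transport under regularity bounds that are uniform over the iterates. Chambolle and Hertrich [4] study the limit points of reflow and describe them when it is alternated with minibatch optimal transport. They note that their analysis of that scheme does not give convergence of the whole sequence. We treat the unmodified iteration.

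The order appearing in Theorem 3.1 is the classical concordance order [13]. The monotonicity there is a continuous counterpart of the observation of van Leeuwen and Schoone [7] that uncrossing two segments never increases their number of crossings with a line. For $d\ge2$, distinct couplings can have the same probability path [6], so convergence of the paths does not by itself answer question (i).

## 3 Exchanged endpoints and convergence

### 3.1 Comparing a segment with a trajectory

Let $Z$ be a flow of $\gamma$, and let $\gamma'=\operatorname{Law}(Z_0,Z_1)$. At time $t$, the segment $X$ and the trajectory $Z$ have the same distribution in space. We couple them so that $X_t=Z_t$ and so that they are conditionally independent given this common point. Write $\mathbb E_t$ for the resulting expectation.

Formally, we disintegrate $dt\otimes\gamma$ with respect to $(t,X_t)$, disintegrate $dt\otimes\operatorname{Law}(Z)$ with respect to $(t,Z_t)$, and multiply the two kernels. This defines $\mathbb E_t$ measurably for almost every $t$, and
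$$
\mathbb E_t[D\mid Z]=v_t(Z_t)=\dot Z_t. \tag{3.1}
$$
The two paths meet at time $t$ but may end at different points. The distance between their endpoints determines the decrease in cost and bounds the step size.

**Lemma 3.1.** *We have*
$$
c(\gamma)-c(\gamma')=\int_0^1\frac{\mathbb E_t|X_1-Z_1|^2}{(1-t)^2}\,dt \tag{3.2}
$$
*and*
$$
W_1(\gamma,\gamma')\le2\int_0^1\frac{\mathbb E_t|X_1-Z_1|}{1-t}\,dt\le 2\sqrt{c(\gamma)-c(\gamma')}. \tag{3.3}
$$

By (3.2), any quantity whose change is quadratic in $X_1-Z_1$ has summable increments along a reflow sequence. The next identity supplies such quantities.

**Proposition 3.1.** *Let $P:\mathbb R^d\to\mathbb R^m$ be linear, let $\sigma:M\to\mathbb R$ be Lipschitz, and let $\eta:\mathbb R\to\mathbb R^m$ be Borel and locally bounded. Take $f\in C_b^1(\mathbb R^m)$ and $g\in C_c(\mathbb R)$, and put $G(s)=\int_{-\infty}^sg$. Then*
$$
\int f(Px)\,G(\sigma(y))\,d(\gamma'-\gamma)=\lim_{T\uparrow1}\int_0^T\frac{\mathbb E_t[R_t]}{(1-t)^2}\,dt, \tag{3.4}
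$$
*where $R_t$ is the oriented integral*
$$
R_t=\int_{\sigma(Z_1)}^{\sigma(X_1)}g(r)\,\Big\langle\nabla f\Big(\frac{PX_t-t\eta(r)}{1-t}\Big),\,PX_1-\eta(r)\Big\rangle\,dr.
$$

The interval of integration in $R_t$ has length $O(|X_1-Z_1|)$. Thus $R_t$ is quadratic whenever $\eta$ can be chosen to make $PX_1-\eta(r)$ equally small on that interval. The proofs for this section are in Appendix A.

### 3.2 Convergence of the probability paths

For one-dimensional projections such a choice of $\eta$ always exists, and for monotone $f$ and $G$ the term $R_t$ has a sign.

**Theorem 3.1.** *Let $(\gamma_k)$ be any reflow sequence.*

*(a) For all $u\in\mathbb R^d$ and $a,b\in\mathbb R$, the probability*
$$
\gamma_k\{(x,y):\langle u,x\rangle>a,\ \langle u,y\rangle>b\}
$$
*is non-decreasing in $k$.*

*(b) All limit points of $(\gamma_k)$ have the same probability path $(\mu_t^\infty)$, and*
$$
\sup_{t\in[0,1]}W_2(\mu_t^{\gamma_k},\mu_t^\infty)\to0.
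$$

*(c) If $\mu_1$ is purely atomic, then $(\gamma_k)$ converges.*

### 3.3 Convergence on finite datasets

For an empirical target, part (c) has a quantitative form. Two endpoints are then either equal or far apart, so the first moment in (3.3) is controlled by the second moment in (3.2).

**Theorem 3.2.** *Suppose that distinct points of $M$ are at distance at least $\delta>0$. Then, for every source $\mu_0$, every reflow sequence satisfies*
$$
W_1(\gamma_k,\gamma_{k+1})\le\frac2\delta\,(c_k-c_{k+1}).
$$
*In particular, it converges to some $\gamma_\infty\in\Gamma$, and*
$$
W_1(\gamma_k,\gamma_\infty)\le\sum_{j\ge k}W_1(\gamma_j,\gamma_{j+1})\le\frac2\delta\,(c_k-c_\infty).
$$

**Remark 3.1.** The constant $2$ cannot be replaced by a number below $1$. On the line, let $\mu_0$ and $\mu_1$ both be uniform on $\{0,\delta\}$, and let $\gamma$ exchange the two points. Switching segments at the crossing time gives a flow whose endpoint law $\gamma'$ is the identity coupling. Here $W_1(\gamma,\gamma')=\delta$ and $c(\gamma)-c(\gamma')=\delta^2$.

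### 3.4 Convergence for clustered and one-dimensional targets

**Theorem 3.3 (Convergence criterion).** *Let $\sigma:M\to\mathbb R$ be Lipschitz. Suppose that there are a locally bounded Borel map $\eta:\mathbb R\to\mathbb R^d$ and a constant $K$ such that*
$$
\Big|\int_{\sigma(y')}^{\sigma(y)}|y-\eta(r)|\,dr\Big|\le K|y-y'|^2\qquad\text{for all }y,y'\in M. \tag{3.5}
$$
*Then the law of $(X_0,\sigma(X_1))$ converges along every reflow sequence.*

**Corollary 3.1.** *Let $(\gamma_k)$ be a reflow sequence.*

*(a) If $M$ is bounded and $A\subset M$ has positive distance from $M\setminus A$, then the measures $\gamma_k(\,\cdot\times A)$ converge weakly.*

*(b) If $M$ is compact and totally disconnected, then $(\gamma_k)$ converges.*

*(c) If $M$ is bi-Lipschitz equivalent to a subset of $\mathbb R$, then $(\gamma_k)$ converges.*

Part (a) says that the assignment of noise to separated classes always has a limit, whatever the geometry inside each class. Part (b) allows supports of any Hausdorff dimension. Part (c) covers smooth embedded arcs.

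Definition 1 is invariant under $t\mapsto1-t$. Each hypothesis on the target in this section can therefore be placed on the source instead.

## 4 Non-convergence of reflow

By Theorem 3.1, a non-convergent sequence must drift among couplings with a common probability path. We first exhibit such couplings and a way to move between them.

### 4.1 Rotating the axis

Identify $\mathbb R^4$ with the quaternions, with imaginary units $e_1,e_2$ and $e_3=e_1e_2$. Put
$$
u(\varphi,\theta)=\cos\varphi\,(\cos\theta\,e_1+\sin\theta\,e_2)+\sin\varphi\,e_3,
\qquad Q(\alpha,\varphi,\theta)=e^{\alpha u(\varphi,\theta)}.
$$
We call $\alpha$ the angle, $\varphi$ the latitude and $\theta$ the longitude. For $\alpha\in(0,\pi)$ and a unit imaginary quaternion $u$,
$$
1-t+te^{\alpha u}=\rho_\alpha(t)\,e^{\beta_\alpha(t)u}, \tag{4.1}
$$
where $\rho_\alpha>0$ and $\beta_\alpha:[0,1]\to[0,\alpha]$ is an increasing homeomorphism. Neither function depends on $u$. Hence, for $x\sim\mathcal N(0,I_4)$, the couplings $(x,e^{\alpha u}x)$ with a given angle all have the same probability path.

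Consider a path that follows segments with axis $u=u(\varphi,\theta)$, except during the time when $p\alpha<\beta_\alpha(t)<p'\alpha$. During that time it follows a segment with axis $\tilde u=u(\varphi,\theta+\omega)$. By (4.1), its endpoint is its starting point multiplied on the left by
$$
\Psi=e^{(1-p')\alpha u}\;e^{(p'-p)\alpha\tilde u}\;e^{p\alpha u}. \tag{4.2}
$$

**Lemma 4.1.** *There are $C_0,\omega_*>0$ with the following property. For $\alpha\in[1,2]$, $|\varphi|\le1$, $0\le p\le p'\le1$ and $|\omega|\le\omega_*$,*
$$
\Psi=Q(\alpha+\Delta_\alpha,\ \varphi+\Delta_\varphi,\ \theta+\Delta_\theta).
$$
*The three increments are smooth functions of $(\alpha,\varphi,p,p',\omega)$, do not depend on $\theta$, and vanish when $p=p'$. With $\lambda=\sin((p'-p)\alpha)/\sin\alpha$ and $\kappa=(1-p-p')\alpha$,*
$$
|\Delta_\alpha|+|\Delta_\varphi-\omega\lambda\cos\varphi\sin\kappa|+|\Delta_\theta-\omega\lambda\cos\kappa|\le C_0\omega^2. \tag{4.3}
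$$
*If $p+p'=1$, then $\Delta_\alpha$ and $\Delta_\varphi$ are even in $\omega$, and $\Delta_\theta$ is odd.*

The angle determines the cost, and it changes by $O(\omega^2)$. The latitude can change by order $\omega$, because the factors in (4.2) do not commute. Non-commuting generators with a rotating axis are also used in [11], where positive stretches produce a half-turn within one round. Here the effect accumulates over infinitely many rounds.

### 4.2 A sequence with a continuum of limit points

**Theorem 4.1.** *There are compactly supported probability measures $\nu_0,\nu_1$ on $\mathbb R$ and a non-convergent reflow sequence $(\gamma_k)$ between $\mathcal N(0,I_4)\otimes\nu_0$ and $\mathcal N(0,I_4)\otimes\nu_1$. More precisely, let $x_0,x_1$ be the quaternion components of the two endpoints, and set*
$$
F(\gamma)=\frac14\int\langle x_1,e_3x_0\rangle\,d\gamma.
$$
*Every number in $[-1/3,1/3]$ is the value of $F$ at some limit point of $(\gamma_k)$.*

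So even the cross-covariance matrix fails to converge. Embedding $\mathbb R^5$ in $\mathbb R^d$ gives an example for every $d\ge5$.

The fifth coordinate acts as a label that decides which segments meet. The rounds are grouped into epochs, and epoch $n$ has $O(1/\omega_n)$ rounds with step $\omega_n=2\pi2^{-n}$. Each epoch moves the latitude by a fixed amount and the angle by only $O(\omega_n)$. It also makes the longitude depend on a new, finer set of label digits, which the next epoch then uses. The proof is in Appendix B.

**Remark 4.1.** The ODEs in this example have several solutions, and the proof selects one flow in each round. The measures $\nu_0,\nu_1$ are singular, and $\gamma_0$ is not the independent coupling. The theorem shows that the general convergence statement is false under Definition 1. It does not decide whether a sequence with a unique flow in every round can fail to converge.

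## 5 Conclusion

The probability paths of reflow converge without assumptions beyond second moments. The couplings converge, with finite length, on every finite dataset, and they converge for totally disconnected compact targets and for targets on bi-Lipschitz arcs. For general marginals, weak reflow sequences can oscillate forever.

We make no claim that the limit, when it exists, is straight or optimal. Two cases remain open: sequences with unique flows and a general target, and targets on a closed curve, where the argument for arcs has no global coordinate $\sigma$.

# Appendix

## A Proofs of the results in Section 3

### A.1 Proof of Lemma 3.1

*Step 1: The identity (3.2).* By Jensen's inequality, $\mathbb E\int_0^1|\dot Z_t|^2dt\le\mathbb E|D|^2<\infty$. Put $U_t=(Z_1-Z_t)/(1-t)$. Under $\mathbb E_t$ we have $X_t=Z_t$, and hence $X_1-Z_1=(1-t)(D-U_t)$. Since $U_t$ is a function of $Z$, (3.1) gives
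$$
\frac{\mathbb E_t|X_1-Z_1|^2}{(1-t)^2}=\mathbb E|D|^2-\mathbb E|\dot Z_t|^2+\mathbb E|\dot Z_t-U_t|^2. \tag{A.1}
$$
Along a fixed path, let $H(t)=|Z_1-Z_t|^2/(1-t)$. Then $H'=|U_t|^2-2\langle U_t,\dot Z_t\rangle$. By Cauchy–Schwarz, $H(t)\le\int_t^1|\dot Z_s|^2ds\to0$ as $t\uparrow1$. Therefore
$$
\int_0^1|\dot Z_t-U_t|^2dt=\int_0^1|\dot Z_t|^2dt-|Z_1-Z_0|^2.
$$
Integrating (A.1) and substituting this identity gives (3.2).

*Step 2: The bound (3.3).* Put $e(t)=\mathbb E_t|X_1-Z_1|$ and $Y_t=(Z_t-tZ_1)/(1-t)$, so that $Y_0=Z_0$. By (3.1), for almost every $s$,
$$
\dot Y_s=\frac{Z_s+(1-s)\dot Z_s-Z_1}{(1-s)^2}=\frac{\mathbb E_s[X_1-Z_1\mid Z]}{(1-s)^2}.
$$
Hence $\mathbb E|Y_t-Z_0|\le\int_0^te(s)(1-s)^{-2}ds$.

Under $\mathbb E_t$ we also have $X_0-Y_t=t(Z_1-X_1)/(1-t)$. Since $\mathbb E_t$ couples $\gamma$ with $\gamma'$, for almost every $t$,
$$
W_1(\gamma,\gamma')\le\mathbb E_t\big[|X_0-Z_0|+|X_1-Z_1|\big]\le\frac{e(t)}{1-t}+\int_0^t\frac{e(s)}{(1-s)^2}\,ds.
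$$
Integrate over $t\in(0,1)$. By Fubini's theorem, each of the two terms contributes $\int_0^1e(t)(1-t)^{-1}dt$. This proves the first inequality in (3.3). The second follows from Cauchy–Schwarz and (3.2). $\square$

### A.2 Proof of Proposition 3.1

For $t<1$ and $y\in M$, define
$$
\zeta(t,x,r)=\frac{Px-t\eta(r)}{1-t},\qquad S(t,x,y)=\int_{-\infty}^{\sigma(y)}g(r)\,f(\zeta(t,x,r))\,dr.
$$
Then $S(0,x,y)=f(Px)G(\sigma(y))$. Set
$$
A(t)=\mathbb E\,S(t,X_t,X_1),\qquad B(t)=\mathbb E\,S(t,Z_t,Z_1).
$$
The left side of (3.4) equals $B(0)-A(0)$.

Fix $T<1$. On $[0,T]$, the function $S$ is bounded and $C^1$ in $(t,x)$, with $|\nabla_xS|\le C$ and $|\partial_tS|\le C(1+|x|)$. By the chain rule and Fubini's theorem, $A$ and $B$ are absolutely continuous on $[0,T]$. For almost every $t$,
$$
\begin{aligned}
A'(t)&=\mathbb E_t\big[(\partial_tS+\langle D,\nabla_xS\rangle)(t,X_t,X_1)\big],\\
B'(t)&=\mathbb E\big[(\partial_tS+\langle \dot Z_t,\nabla_xS\rangle)(t,Z_t,Z_1)\big]
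=\mathbb E_t\big[(\partial_tS+\langle D,\nabla_xS\rangle)(t,X_t,Z_1)\big].
\end{aligned}
$$
The last equality uses (3.1) and $X_t=Z_t$. At $x=X_t$,
$$
\partial_t\zeta+(D\cdot\nabla_x)\zeta=\frac{PX_t-\eta(r)}{(1-t)^2}+\frac{PD}{1-t}=\frac{PX_1-\eta(r)}{(1-t)^2}.
$$
Subtracting the two derivatives therefore gives $A'(t)-B'(t)=(1-t)^{-2}\mathbb E_t[R_t]$.

It remains to show that $A(t)-B(t)\to0$ as $t\uparrow1$. The function $S$ is Lipschitz in $y$ with constant $L=\|f\|_\infty\|g\|_\infty\operatorname{Lip}(\sigma)$. Thus, for almost every $t$,
$$
|A(t)-B(t)|\le L\,\mathbb E_t|X_1-Z_1|\le L\big(\mathbb E|X_1-X_t|+\mathbb E|Z_1-Z_t|\big).
$$
By continuity, the inequality between the outer terms holds for all $t<1$. The right side tends to zero. $\square$

### A.3 Proof of Theorem 3.1

(a) Apply Proposition 3.1 with $m=1$, $P=\sigma=\langle u,\cdot\rangle$ and $\eta(r)=r$. If $f'\ge0$ and $g\ge0$, then
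$$
R_t=\int_{\sigma(Z_1)}^{\sigma(X_1)}g(r)\,f'(\zeta(t,X_t,r))\,(\sigma(X_1)-r)\,dr\ge0,
$$
whichever limit of integration is larger. Hence $\int f(\langle u,x\rangle)G(\langle u,y\rangle)\,d\gamma_k$ is non-decreasing in $k$.

Choose $f$ equal to $0$ on $(-\infty,a]$ and to $1$ on $[a+\varepsilon,\infty)$. Choose $g$ supported in $[b,b+\varepsilon]$ with integral $1$. Dominated convergence as $\varepsilon\downarrow0$ proves (a).

(b) Let $\gamma,\tilde\gamma$ be limit points and fix $u$. Suppose that $a$ and $b$ are not atoms of the respective projected marginals. The set in (a) then has a boundary that is null for every coupling, so $\gamma$ and $\tilde\gamma$ give it the same mass. Such pairs $(a,b)$ are dense. It follows that
$$
(\langle u,X_0\rangle,\langle u,X_1\rangle)\text{ has the same law under }\gamma\text{ and }\tilde\gamma. \tag{A.2}
$$
The same is then true of $\langle u,X_t\rangle$. The Cramér–Wold theorem gives $\mu_t^\gamma=\mu_t^{\tilde\gamma}$ for all $t$.

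Every subsequence of $(\gamma_k)$ has a further subsequence converging in $W_2$ to a limit point $\gamma$. Since $\sup_tW_2(\mu_t^{\gamma_k},\mu_t^\gamma)\le W_2(\gamma_k,\gamma)$, the uniform convergence follows.

(c) Let $y_1,y_2,\dots$ be the atoms of $\mu_1$. For $u$ outside a countable union of hyperplanes, the numbers $\langle u,y_i\rangle$ are distinct. For such $u$, (A.2) shows that the Fourier transforms of $\gamma(\cdot\times\{y_i\})$ and $\tilde\gamma(\cdot\times\{y_i\})$ agree at $u$. By continuity they agree everywhere. Hence $\gamma=\tilde\gamma$. $\square$

### A.4 Proofs of Theorems 3.2 and 3.3 and Corollary 3.1

**Proof of Theorem 3.2.** Both $X_1$ and $Z_1$ lie in $M$, so $|X_1-Z_1|\le|X_1-Z_1|^2/\delta$. Insert this in (3.3), use $(1-t)^{-1}\le(1-t)^{-2}$, and apply (3.2). This gives the one-step bound. Summing it shows that the sequence is Cauchy in the compact space $(\Gamma,W_1)$ and proves the remaining inequalities. $\square$

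**Proof of Theorem 3.3.** Apply Proposition 3.1 with $P=I_d$. By (3.5),
$$
|R_t|\le K\|g\|_\infty\|\nabla f\|_\infty|X_1-Z_1|^2.
$$
Then (3.2) gives
$$
\Big|\int f(x)G(\sigma(y))\,d(\gamma_{k+1}-\gamma_k)\Big|\le K\|g\|_\infty\|\nabla f\|_\infty\,(c_k-c_{k+1}).
$$
The right side is summable. So $\int f(x)G(\sigma(y))\,d\gamma_k$ converges for all $f\in C_c^\infty(\mathbb R^d)$ and $G\in C_c^\infty(\mathbb R)$. These products determine probability measures on $\mathbb R^d\times\mathbb R$. The laws of $(X_0,\sigma(X_1))$ have fixed marginals and are tight, so they converge. $\square$

**Proof of Corollary 3.1.** (a) Let $\delta=\operatorname{dist}(A,M\setminus A)$. The function $\sigma=\mathbf 1_A$ is Lipschitz on $M$, and (3.5) holds with $\eta=0$ and $K=\delta^{-2}\sup_{y\in M}|y|$.

(b) Part (a) applies to every relatively clopen $A\subset M$. In a compact totally disconnected metric space, these sets form an algebra that generates the Borel $\sigma$-field. Any two limit points therefore coincide.

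(c) After rescaling, there is a map $\sigma:M\to\mathbb R$ with
$$
|y-y'|\le|\sigma(y)-\sigma(y')|\le\Lambda|y-y'|.
$$
The set $\sigma(M)$ is closed. Let $\pi(r)$ be its nearest point to $r$, taking the smaller one in case of a tie, and put $\eta=\sigma^{-1}\circ\pi$. This map is Borel and locally bounded. For $y\in M$,
$$
|y-\eta(r)|\le|\sigma(y)-\pi(r)|\le2|\sigma(y)-r|.
$$
Thus (3.5) holds with $K=\Lambda^2$. All limit points have the same image under $(x,y)\mapsto(x,\sigma(y))$. This map is a homeomorphism from $\mathbb R^d\times M$ onto its image, so the limit points coincide. $\square$

## B Proofs of the results in Section 4

### B.1 Proof of Lemma 4.1

The map $Q$ is a diffeomorphism from $(0,\pi)\times(-\pi/2,\pi/2)\times\mathbb R/2\pi\mathbb Z$ onto an open set of unit quaternions. When $\omega=0$ or $p=p'$, we have $\Psi=Q(\alpha,\varphi,\theta)$. By compactness of the parameter range, the increments are well defined, small and smooth for $|\omega|\le\omega_*$, and they vanish in these two cases.

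Conjugation by $e^{se_3/2}$ is an automorphism that adds $s$ to all longitudes. So the increments do not depend on $\theta$, and we may take $\theta=0$.

At $\omega=0$ we then have $\partial_\omega\tilde u=\cos\varphi\,e_2$. The unit $e_2$ anticommutes with $u$, and $ue_2=\partial_\varphi u$. Hence
$$
\begin{aligned}
\partial_\omega\Psi\big|_{\omega=0}
&=\sin((p'-p)\alpha)\cos\varphi\;e^{(1-p')\alpha u}\,e_2\,e^{p\alpha u}\\
&=\sin((p'-p)\alpha)\cos\varphi\,\big(\cos\kappa\,e_2+\sin\kappa\,\partial_\varphi u\big).
\end{aligned}
$$
Since $\partial_\theta Q=\sin\alpha\cos\varphi\,e_2$ and $\partial_\varphi Q=\sin\alpha\,\partial_\varphi u$, this equals
$$
\lambda\cos\kappa\;\partial_\theta Q+\lambda\cos\varphi\sin\kappa\;\partial_\varphi Q.
$$
Taylor's theorem gives (4.3).

Finally, the map $q\mapsto e_2\bar qe_2^{-1}$ reverses products and sends $Q(\alpha,\varphi,\theta)$ to $Q(\alpha,\varphi,-\theta)$. If $p+p'=1$, the outer factors in (4.2) are equal. The map then sends $\Psi$ at $\omega$ to $\Psi$ at $-\omega$, which gives the stated parities. $\square$

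### B.2 Proof of Theorem 4.1

*Step 1: The schedule of rounds.* Put $\omega_n=2\pi2^{-n}$ for $n\ge n_0$, where $n_0$ is large. Starting from $(\alpha,\varphi)=(3/2,0)$, we list the rounds one by one. In each round we choose $(p,p',\omega)$ and update $(\alpha,\varphi)$ by Lemma 4.1. Epoch $n$ has two parts. We describe them assuming $\alpha\in[1,2]$ and $|\varphi|\le1$, and check these bounds afterwards.

The first part consists of *tilting rounds*, with $(p,p')=(1/4,1/2)$ and $\omega=(-1)^n\omega_n$. We repeat them until $(-1)^n\varphi\ge1/2$. For these parameters, $0.03<\lambda\cos\varphi\sin\kappa<0.3$. By (4.3), each round increases $(-1)^n\varphi$ by an amount between $\omega_n/50$ and $\omega_n$. So there are at most $100/\omega_n$ tilting rounds.

The second part consists of *writing rounds*, with $p'=1-p$ and $\omega=\pm\omega_n$. The sign is chosen in Step 3. By the parity statement in Lemma 4.1, it does not affect the update of $(\alpha,\varphi)$. The *shift* of a writing round is the value of $\Delta_\theta$ at $\omega=+\omega_n$. We arrange these rounds in blocks $b=0,\dots,n$ so that
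$$
\text{the shifts in block }b\text{ add up to exactly }\omega_{n+1}2^{b-1}. \tag{B.1}
$$
To achieve this, note that the shift is at least $\omega_n/4$ when $p=1/4$, because then $\lambda\ge1/2$ and $\kappa=0$. It is zero when $p=1/2$. Use $p=1/4$ as long as its shift is smaller than the amount remaining. Then finish the block with some $p\in[1/4,1/2)$ given by the intermediate value theorem. The amounts in (B.1) sum to less than $\pi$, so there are at most $4\pi/\omega_n+n+1$ writing rounds.

Thus epoch $n$ has at most $C_1/\omega_n$ rounds, where $C_1$ is an absolute constant. By (4.3), the total change of $\alpha$ is at most $C_0C_1\sum_{n\ge n_0}\omega_n$, and the writing rounds of epoch $n$ change $\varphi$ by at most $C_0C_1\omega_n$. Take $n_0$ so large that both bounds, and $\omega_{n_0}$, are at most $1/4$. The tilting part ends with $1/2\le(-1)^n\varphi\le1/2+\omega_n$. By induction over the rounds, $\alpha\in[1,2]$ and $|\varphi|\le1$ hold throughout.

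Number the rounds $k=1,2,\dots$, and let $I_n$ be the set of rounds in epoch $n$. Round $k$ has parameters $0<p_k<p_k'<1$ and takes $(\alpha_{k-1},\varphi_{k-1})$ to $(\alpha_k,\varphi_k)$. Define $0<t_{k,1}<t_{k,2}<1$ by
$$
\beta_{\alpha_{k-1}}(t_{k,1})=p_k\alpha_{k-1},\qquad\beta_{\alpha_{k-1}}(t_{k,2})=p_k'\alpha_{k-1}.
$$

*Step 2: The label coordinate.* For each $k$, choose $t_{k,3}\in(t_{k,2},1)$ and put
$$
\ell_k(t)=\frac{t-t_{k,1}}{t_{k,2}-t_{k,1}},\qquad m_k(t)=\frac{t-t_{k,3}}{t_{k,2}-t_{k,3}}.
$$
We choose $t_{k,3}$ so that $\ell_k(0)/m_k(0)$ is irrational. By construction,
$$
\ell_k(t_{k,1})=0,\qquad \ell_k(t_{k,2})=m_k(t_{k,2}),\qquad m_k(t_{k,3})=0. \tag{B.2}
$$
Let $N_k=2^{k+10}$, and give $\Omega=\prod_{k\ge1}\{1,\dots,N_k\}^2$ the uniform product measure $\mathbb P$. For $\xi=((i_k,j_k))_k\in\Omega$, call $(i_k,j_k)$ its $k$th digit, and set
$$
z_t(\xi)=\sum_{k\ge1}\varepsilon_k\big(i_k\ell_k(t)+j_km_k(t)\big).
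$$
This is an affine function of $t$.

Let $r_k=\sum_{l>k}\varepsilon_lN_l\max_{[0,1]}(|\ell_l|+|m_l|)$, which bounds the tail of the series. Let $g_k$ be the smallest gap between the numbers $i\ell_k(0)+jm_k(0)$ for $1\le i,j\le N_k$. It is positive by irrationality. Choose $\varepsilon_k>0$ recursively, decreasing so fast that
$$
2r_k<\varepsilon_kg_k,\qquad (N_1\cdots N_k)^8\,r_k\to0. \tag{B.3}
$$
The first condition makes $z_0$ injective. Let $\nu_0,\nu_1$ be the laws of $z_0,z_1$, and let $K_0,K_1$ be their ranges.

The set $E=(K_0-K_0)\times(K_1-K_1)$ is covered by $(N_1\cdots N_k)^8$ squares of side $4r_k$. By (B.3), it has zero one-dimensional Hausdorff measure. If $(1-t)a+ta'=0$ with $a\ne0$, then $a\ne a'$ and $t=a/(a-a')$. This expression is locally Lipschitz on $\{a\ne a'\}$. Hence
$$
\mathcal T=\{t\in(0,1):(1-t)a+ta'=0\text{ for some }(a,a')\in E\text{ with }a\ne0\}
$$
is Lebesgue null.

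Now let $\pi$ be a measure-preserving Borel bijection of $\Omega$, and let $q$ be a Borel map from $\Omega$ to the unit quaternions. Take $\xi\sim\mathbb P$ and $x\sim\mathcal N(0,I_4)$ independent. Let $\gamma[\pi,q]$ be the law of
$$
X_0=(x,z_0(\xi)),\qquad X_1=(q(\xi)x,\ z_1(\pi\xi)).
$$
Its marginals are those in the theorem.

For $t\notin\mathcal T$, the last coordinate of $X_t$ determines $z_0(\xi)$, and hence $\xi$. If also $t\ne1/2$, then $1-t+tq(\xi)\ne0$, so $X_t$ determines $x$ as well. An injective Borel map between Polish spaces has a Borel inverse on its image. Therefore every coupling $\gamma[\pi,q]$ satisfies
$$
v_t(X_t)=X_1-X_0\quad\text{almost surely, for almost every }t. \tag{B.4}
$$

*Step 3: The longitudes.* Let $J_n(\xi)\in\{0,\dots,2^n-1\}$ be the residue of $\sum_{k\in I_n}i_k$ modulo $2^n$. Put $\theta_0=\omega_{n_0}J_{n_0}$. For $k\in I_n$, define a sign $s_k(\xi)$ and a longitude $\theta_k(\xi)\in\mathbb R/2\pi\mathbb Z$ as follows.

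- In a tilting round, $s_k=(-1)^n$.
- In a writing round of block $b$, $s_k(\xi)=+1$ if the coefficient of $2^b$ in the binary expansion of $J_{n+1}(\xi)$ is $1$. Otherwise $s_k(\xi)=-1$.

In both cases, set
$$
\theta_k=\theta_{k-1}+\Delta_\theta(\alpha_{k-1},\varphi_{k-1},p_k,p_k',s_k\omega_n).
$$

Tilting rounds add constants to the longitude. By (B.1) and the oddness of $\Delta_\theta$, the writing rounds of epoch $n$ together add $\omega_{n+1}J_{n+1}$ plus a constant. So, for $k\in I_n$,
$$
\theta_{k-1}=\sum_{l=n_0}^n\omega_lJ_l+(\text{a function of }J_{n+1}).
$$
Among the $J_l$, only $J_n$ involves the $k$th digit. Since $2^n\omega_n=2\pi$, we conclude that
$$
s_k\ \text{ and }\ \theta_{k-1}-\omega_ni_k \pmod{2\pi}\quad\text{do not depend on the $k$th digit.} \tag{B.5}
$$

*Step 4: The flows.* Let $\Omega_k$ be the set of $\xi$ with $2\le i_l,j_l\le N_l-1$ for all $l\le k$, and let $\Omega_0=\Omega$. Then $\mathbb P(\Omega\setminus\Omega_k)\le\sum_l4/N_l<1/100$. We construct a reflow sequence $\gamma_k=\gamma[\pi_k,q_k]$ such that
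$$
\pi_k\xi=\xi\quad\text{and}\quad q_k(\xi)=Q(\alpha_k,\varphi_k,\theta_k(\xi))\qquad\text{for }\xi\in\Omega_k. \tag{B.6}
$$
For $k=0$ this defines $\gamma_0$. Suppose that (B.6) holds for $k-1$, and let $k\in I_n$.

Define maps $T_1,T_2,T_3$ of $\Omega$ that are the identity outside $\Omega_{k-1}$. On $\Omega_{k-1}$ they change only the $k$th digit, moving it by
$$
s_k(1,0),\qquad s_k(-1,1),\qquad s_k(0,-1),
$$
respectively. Each move is cyclic along the rows, antidiagonals or columns of the grid $\{1,\dots,N_k\}^2$: a digit that would leave the grid goes to the opposite end of its row, antidiagonal or column.

Neither $s_k$ nor membership in $\Omega_{k-1}$ depends on the $k$th digit. Hence each $T_r$ is a measure-preserving bijection that preserves $\Omega_{k-1}$. The three maps preserve $j_k$, $i_k+j_k$ and $i_k$, respectively. By (B.2),
$$
z_{t_{k,r}}(T_r\xi)=z_{t_{k,r}}(\xi),\qquad r=1,2,3. \tag{B.7}
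$$

Write $h_t(\xi)=1-t+tq_{k-1}(\xi)$, and let $X_t(\xi,x)$ be the segment of $\gamma_{k-1}$ with parameters $(\xi,x)$. Put $(\xi^0,x^0)=(\xi,x)$. For $\xi\in\Omega_{k-1}$ and $r=1,2,3$, define
$$
\xi^r=T_r\xi^{r-1},\qquad x^r=h_{t_{k,r}}(\xi^r)^{-1}\,h_{t_{k,r}}(\xi^{r-1})\,x^{r-1}. \tag{B.8}
$$
For other $\xi$, put $(\xi^r,x^r)=(\xi,x)$. With $t_{k,0}=0$ and $t_{k,4}=1$, set
$$
Z_t=X_t(\xi^r,x^r)\qquad\text{for }t_{k,r}\le t\le t_{k,r+1},\quad r=0,\dots,3.
$$
On $\Omega_{k-1}$, the last coordinate of $X_t(\xi,x)$ is $z_t(\xi)$. So (B.7) and (B.8) show that $Z$ is continuous and piecewise affine.

All values of $q_{k-1}$ on $\Omega_{k-1}$ have the same angle. By (4.1), the multiplier in (B.8) is therefore a unit quaternion, and it depends only on $\xi$. Hence $x^r$ is standard Gaussian and independent of $\xi$, and $(\xi^r,x^r)$ has the same law as $(\xi,x)$.

It follows that $Z_t$ has the law of $X_t$ for every $t$. Away from the three switching times, $(Z_t,\dot Z_t)$ has the law of $(X_t,X_1-X_0)$. By (B.4) and Fubini's theorem, $Z$ is a flow of $\gamma_{k-1}$.

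Its endpoint law has the form $\gamma[\pi_k,q_k]$, with $\pi_k=\pi_{k-1}T_3T_2T_1$ and with $q_k=q_{k-1}$ outside $\Omega_{k-1}$. For $\xi\in\Omega_k$, no move wraps around, and the $k$th digit travels along
$$
(i,j)\to(i+s_k,j)\to(i,j+s_k)\to(i,j).
$$
So $\pi_k\xi=\xi$. By (B.5), the point $\xi^1$ has longitude $\theta_{k-1}(\xi)+s_k\omega_n$, while $\xi^0,\xi^2,\xi^3$ have longitude $\theta_{k-1}(\xi)$. Therefore
$$
q_k(\xi)=h_1(\xi)\,h_{t_{k,2}}(\xi)^{-1}\;h_{t_{k,2}}(\xi^1)\,h_{t_{k,1}}(\xi^1)^{-1}\;h_{t_{k,1}}(\xi).
$$
By (4.1), this is the product (4.2) with $\omega=s_k\omega_n$. Lemma 4.1 and Steps 1 and 3 identify it with $Q(\alpha_k,\varphi_k,\theta_k(\xi))$. This proves (B.6) for $k$.

*Step 5: Oscillation.* Since $\langle qx,e_3x\rangle=|x|^2\langle q,e_3\rangle$ and $\mathbb E|x|^2=4$,
$$
F(\gamma_k)=\mathbb E\langle q_k(\xi),e_3\rangle.
$$
The integrand has absolute value at most $1$, and it equals $\sin\alpha_k\sin\varphi_k$ on $\Omega_k$. At the last tilting round of epoch $n$, this gives
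$$
(-1)^nF(\gamma_k)\ge0.99\,\sin(1)\sin(1/2)-0.01>\tfrac13.
$$
Moreover,
$$
|F(\gamma_k)-F(\gamma_{k-1})|\le2\,\mathbb P(\Omega_{k-1}\setminus\Omega_k)+|\alpha_k-\alpha_{k-1}|+|\varphi_k-\varphi_{k-1}|\to0.
$$
The sequence $F(\gamma_k)$ thus crosses $[-1/3,1/3]$ infinitely often with steps tending to zero. Every point of this interval is one of its subsequential limits. Since $\Gamma$ is compact and $F$ is continuous in $W_2$, each such point is the value of $F$ at a limit point of $(\gamma_k)$. $\square$
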